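\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}

\begin{document}
\title[Galois groups for exponential sums of $Q'/Q$]{Galois groups for
$L$-functions of exponential sums of $Q'/Q$ over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
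\subjclass[2020]{11T23, 11G20, 11R32}

\begin{abstract}
Let $Q$ be a polynomial of degree $n\geq 3$ with $n$ distinct roots in $\F_p$,
where $p\geq n+2$. The $L$-function of the exponential sums of $Q'/Q$ is a
polynomial of degree $N=2n-2$ over $\Q(\zeta_p)$. For all $n$ outside an explicit
set of density zero, we prove that its Galois group is the full symmetric group
whenever the roots of $Q$ lie in an explicit Zariski dense open set that is defined
over $\Q$ and does not depend on $p$. Thus Hilbert irreducibility holds in this
family with no exception beyond one hypersurface, and a general member defined over
$\Q$ has maximal Galois group at all but finitely many primes.

As a corollary, the Artin-Schreier curve $y^p-y=Q'/Q$ has an absolutely simple
Jacobian, and for $n\geq 4$ we find all multiplicative relations among the
reciprocal roots of its zeta function.
\end{abstract}

\maketitle

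\section{Introduction}\label{S:1}

Fix an integer $n\geq 3$ and put $m=n-1$ and $N=2m$. Let $\A_n$ be the space of
$n$-tuples $\lambda=(\lambda_1,\ldots,\lambda_n)$ of distinct points of the affine
line. To such a tuple we attach
\[
Q(x)=\prod_{i=1}^n(x-\lambda_i),\qquad
f(x)=\frac{Q'(x)}{Q(x)}=\frac1{x-\lambda_1}+\cdots+\frac1{x-\lambda_n}.
\]
Let $p\geq n+2$ be a prime, $\zeta_p$ a primitive $p$-th root of unity, and
$\lambda\in\A_n(\F_p)$. The exponential sums of $f$ and their $L$-function are
\[
S_k(f)=\sum_{x}\zeta_p^{\Tr_{\F_{p^k}/\F_p}f(x)},\qquad
L(f;T)=\exp\Big(\sum_{k\geq1}S_k(f)\frac{T^k}{k}\Big),
\]
where $x$ runs over the points of $\mathbb{P}^1(\F_{p^k})$ other than the
$\lambda_i$. (Two poles would give the classical Kloosterman sums.) By Weil's
theorem \cite{Weil,Deligne}, $L(f;T)$ is a polynomial of degree $N$ over
$\Z[\zeta_p]$ whose reciprocal roots are Weil $p$-numbers: algebraic integers of
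absolute value $\sqrt p$ in every complex embedding. We write $\Gamma(f,p)$ for its
Galois group over $\Q(\zeta_p)$, viewed as a subgroup of the symmetric group
$\Sym_N$.

How the reciprocal roots of an exponential sum change with $p$ has mainly been
studied through their valuations. Zhu \cite{Zhu} showed that the Newton polygons of
the polynomials in a dense open set defined over $\Q$ converge as $p$ grows. Blache,
F\'erard and Zhu \cite{BFZ} took up the same question for $P(x^s)$, and \cite{Ren}
is a recent contribution in several variables. In this paper we ask for the fields
that the reciprocal roots generate and for the relations among them. For the
functions $Q'/Q$ the answer is again governed by a single open set defined over
$\Q$, which we now describe.

Put $Q_i=Q/(x-\lambda_i)$ and
\begin{equation}\label{E:w}
w_j=\sum_{i=1}^n\Res_{\lambda_i}\frac{Q''\,Q_i^{(j)}}{Q^2}\,dx,\qquad
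C(X)=\sum_{j=0}^{m-1}w_jX^{m-1-j},\qquad c=C(0),
\end{equation}
where $Q_i^{(j)}$ is the $j$-th derivative. Let $J$ consist of $2$ and of the
numbers $N/b$, for $b>1$ an odd divisor of $N$. Every $j\in J$ is even and at most
$m$. With $[X^i]$ denoting the coefficient of $X^i$, set
\begin{equation}\label{E:H}
H_j=c^{j-1}\,[X^{j-1}]\Big(\frac{C(X)}{c}\Big)^{j/m},\qquad
H=c\prod_{j\in J}H_j .
\end{equation}
Each $H_j$ is a form of degree $j-1$ in $w_0,\ldots,w_{m-1}$ over $\Z[1/m]$, so $H$
is a regular function on $\A_n$ over $\Z[1/m]$. We call it the \emph{Hasse
function}, by analogy with the Hasse polynomials of \cite{BF}, and we let
$\U_n\subset\A_n$ be the open set $H\neq0$.

We say that $N$ is \emph{projective} if $N>4$ and $N=(r^d-1)/(r-1)$ for some prime
power $r$ and some $d\geq2$. Projective numbers have density zero. The first values
of $n$ for which $N$ is not projective are $3,9,12,18,19$.

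\begin{theorem}\label{T:1}
Let $p\geq n+2$ and $\lambda\in\U_n(\F_p)$. If $N$ is not projective, then
\[
\Gamma(f,p)=\Sym_N .
\]
If $N$ is projective, the only other possibility is
$\PGL_d(r)\subseteq\Gamma(f,p)\subseteq\PGaL_d(r)$, where $N=(r^d-1)/(r-1)$, $r$ is
a power of a prime $\ell$, and $p$ is congruent modulo $N$ to a power of $\ell$.
\end{theorem}

Our second theorem says that $\U_n$ is large, and draws the consequences for varying
$\lambda$ and for varying $p$.

\begin{theorem}\label{T:2}
(i) For every $p\geq n+2$, at most $3n^3(\log n)\,p^{n-1}$ points of $\A_n(\F_p)$
lie outside $\U_n$. Hence, for $N$ not projective, the proportion of
$\lambda\in\A_n(\F_p)$ with $\Gamma(f,p)=\Sym_N$ tends to $1$ as
$p/(n^3\log n)\to\infty$.

(ii) The set $\U_n$ is Zariski dense in $\A_n$ over $\Q$. If $N$ is not projective
and $\lambda\in\U_n(\Q)$, then $\Gamma(f\bmod p,\,p)=\Sym_N$ for all but finitely
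many primes $p$.
\end{theorem}

\begin{remark}\label{R:1}
A finite list containing the exceptional primes in (ii) can be read off from
$\lambda$ and $H(\lambda)$. For instance, $\lambda=(0,1,3)$ gives
$C(X)=(10-49X)/9$ and $H=-490/81$. So the $L$-function of
$\frac1x+\frac1{x-1}+\frac1{x-3}$ has Galois group $\Sym_4$ over $\Q(\zeta_p)$ for
every prime $p\geq11$.
\end{remark}

\begin{remark}\label{R:2}
Chavdarov \cite{Chavdarov} proved, as Katz had conjectured, that most zeta functions
in a family with large monodromy have maximal Galois group. Kowalski
\cite{Kowalski1,Kowalski2} made this quantitative by a large sieve and deduced the
independence of the zeros. The closest work to ours is that of Perret-Gentil
\cite{PG}, who carried this method over to exponential sums such as
hyper-Kloosterman sums. The method reduces the $L$-function modulo primes of
$\Q(\zeta_p)$ not dividing $p$. Their residue fields have more than $p$ elements, so
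the sieve needs a field of parameters much larger than $\F_p$. Nor does Chebotarev's
theorem help when $p$ varies, because the field of coefficients varies with it. We
know of no earlier maximality theorem for additive character sums of large rank over
prime fields, either for almost all parameters or for almost all $p$. Our proof uses
only the prime above $p$ and complex conjugation, and it needs no monodromy group.
\end{remark}

We turn to the smooth projective Artin-Schreier curve $\mathcal{X}_f$ with equation
$y^p-y=f(x)$. Its genus is $(p-1)m$, and the numerator of its zeta function is
$\prod_{t\in\F_p^\times}L(tf;T)$. Let $R_t$ be the set of reciprocal roots of
$L(tf;T)$. Complex conjugation shows that $R_{-t}=\{p/\alpha:\alpha\in R_t\}$, so it
is enough to study $R_1,\ldots,R_h$ with $h=(p-1)/2$. We write $\Alt_N$ for the
alternating group.

\begin{corollary}\label{C:1}
Let $p\geq n+2$ and $\lambda\in\U_n(\F_p)$.

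(i) The Jacobian of $\mathcal{X}_f$ is absolutely simple.

(ii) Suppose that $n\geq4$ and $\Gamma(f,p)=\Sym_N$, the latter being automatic if
$N$ is not projective. Then the Galois group over $\Q(\zeta_p)$ of the numerator of
the zeta function of $\mathcal{X}_f$ lies between $\Alt_N^{\,h}$ and
$\Sym_N^{\,h}$.

(iii) Under the hypotheses of (ii), a product
\[
\prod_{t=1}^{h}\prod_{\alpha\in R_t}(\alpha/\sqrt p)^{e_\alpha},\qquad e_\alpha\in\Z,
\]
is a root of unity if and only if $e_\alpha$ is constant on each $R_t$.
\end{corollary}

Part (iii) says that the functional equation and the values of the root numbers
account for all linear relations among the Frobenius angles. For Kloosterman sums
over $\F_p$, independence of the angles was proved by Bombieri and Katz \cite{BK}.

The following notation is used throughout. We fix an embedding of $\overline\Q$ in
$\overline\Q_p$ and normalize the valuation by $v(\zeta_p-1)=1$, so that
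$v(p)=p-1$. We write $O(a)$ for a quantity of valuation at least $v(a)$, and $\mu_j$
for the group of $j$-th roots of unity. In $p$-adic formulas an element
$t\in\F_p^\times$ stands for its Teichm\"uller lift, and $\sigma_t$ is the
automorphism $\zeta_p\mapsto\zeta_p^t$. Let $K$ be the field generated by $\zeta_p$
and all the $R_t$. It is Galois over $\Q$, and we put $G=\Gal(K/\Q(\zeta_p))$.

Section \ref{S:2} contains two general lemmas. In Section \ref{S:3} we show that
Frobenius acts on the unit root space, to first order in $\zeta_p-1$, as the
identity plus a multiple of the nilpotent operator $d/dx$. The next order makes the
unit roots totally ramified over $\Q_p(\zeta_p)$, and we obtain their expansions.
Section \ref{S:4} proves that $H$ is not identically zero. In Section \ref{S:5} we
combine inertia with complex conjugation to produce an $N$-cycle, prove that
$\Gamma(f,p)$ is primitive, and deduce the results above. Section \ref{S:6} states
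what is left open.

\section{Two lemmas about Weil numbers and cycles}\label{S:2}

The first lemma is a form of Kronecker's theorem. It rests on the fact that only one
prime of $\Q(\zeta_p)$ lies above $p$.

\begin{lemma}\label{L:Kronecker}
Let $\beta\in K$ be a product of integral powers of $p$ and of elements of the sets
$R_t$. If $v(g\beta)=0$ for all $g\in G$, then $\beta$ is a root of unity. If in
addition $v(\beta-1)>1$, then $\beta=1$.
\end{lemma}

\begin{proof}
A Weil $p$-number divides $p$, so $\beta$ is a unit away from $p$. Since $p$ is
totally ramified in $\Q(\zeta_p)$, the group $G$ permutes the primes of $K$ above
$p$ transitively. Hence $\beta$ is a unit. It has the same absolute value in all
complex embeddings, and this value is $1$ by the product formula. So $\beta$ is a
root of unity. A root of unity $\beta\neq1$ with $v(\beta-1)>0$ has order $p^a$ for
some $a\geq1$, and then $v(\beta-1)=p^{1-a}\leq1$.
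\end{proof}

The second lemma is our only appeal to the classification of finite simple groups.

\begin{lemma}\label{L:cycle}
Let $\Gamma$ be a primitive group of permutations of $\mu_N$ that contains the
translations $\xi\mapsto\eta\xi$ for $\eta\in\mu_N$ and the map $\xi\mapsto\xi^p$.
Then either $\Gamma=\Sym_N$, or $N$ is projective and $\Gamma$ and $p$ are as in the
last sentence of Theorem \ref{T:1}.
\end{lemma}

\begin{proof}
By the theorem of Feit and Jones \cite[Theorem 3]{Jones}, a primitive group of
degree $N$ containing an $N$-cycle is one of the following: a subgroup of
$\mathrm{AGL}_1(N)$ with $N$ prime; $\Sym_N$, or $\Alt_N$ with $N$ odd; one of
$\mathrm{PSL}_2(11)$, $M_{11}$, $M_{23}$ in degree $11$, $11$, $23$; or a group
between $\PGL_d(r)$ and $\PGaL_d(r)$ acting on the $N=(r^d-1)/(r-1)$ points of a
projective space. Our $N$ is even and at least $4$, so only $\Sym_N$ and the last
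case remain. For $N=4$ they coincide, because $\PGL_2(3)=\Sym_4$.

Consider the last case, with $r$ a power of $\ell$. Every regular cyclic subgroup of
$\PGaL_d(r)$ is a Singer subgroup, except in $\PGaL_2(8)$, which has odd degree
\cite[Corollary 2]{Jones}. So the translations can be identified with
$\F_{r^d}^\times/\F_r^\times$ acting by multiplication. A semilinear map normalizing
this group induces, by conjugation, an automorphism of the field $\F_{r^d}$. It
therefore acts on the group as a power map with exponent $\ell^i$. The permutation
$\xi\mapsto\xi^p$ normalizes the translations and acts on them with exponent $p$.
Hence $p\equiv\ell^i\bmod N$.
\end{proof}

\section{$L$-functions of exponential sums of $Q'/Q$}\label{S:3}

In this section $p\geq n+2$ and $\lambda\in\A_n(\F_p)$. In particular $p\geq5$ and
$p\nmid N$.

\subsection{Trace formula modulo $p$}\label{S:3.1}

Put
\[
z=\sum_{i=1}^{p-2}(-1)^{i-1}\frac{(\zeta_p-1)^i}{i},\qquad
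E(X)=\sum_{i=0}^{p-2}\frac{X^i}{i!}.
\]
Then $v(z)=1$, and $B:=\Z_p[\zeta_p]/(p)=\F_p[z]/(z^{p-1})$. In any $B$-algebra we
have $E(za)E(zb)=E(z(a+b))$. In $B$ we have $E(z)=\zeta_p$ and $\sigma_t(z)=tz$.

Let $\Omega$ be the $\F_p$-span of the forms $\omega_i=dx/(x-\lambda_i)$. It
consists of the forms with at most simple poles, all lying in
$\{\lambda_1,\ldots,\lambda_n,\infty\}$. Let $V\subset\Omega$ be the subspace of
forms regular at $\infty$; it has dimension $m$. For a rational form $\omega$ put
\[
\Pi(\omega)=\sum_{i=1}^n(\Res_{\lambda_i}\omega)\,\omega_i .
\]
The map $\Pi$ kills exact forms and is the identity on $\Omega$. Define a $B$-linear
operator on $B\otimes\Omega$ by
\[
\widehat Y(\omega)=\Pi\big(E(zf)\,\omega\big).
\]
Since $f(\infty)=0$, the residue theorem shows that $\widehat Y$ does not change the
residue at $\infty$. So it preserves $B\otimes V$ and is the identity on the
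quotient. Let $Y(z)$ be its restriction to $B\otimes V$.

The next lemma is an instance of the congruence formulas of Katz \cite{Katz} and
Deligne \cite{Deligne}. We give a direct proof.

\begin{lemma}\label{L:trace}
For $t\in\F_p^\times$ we have $L(tf;T)\equiv\det(1-TY(tz))\bmod p$.
\end{lemma}

\begin{proof}
By applying $\sigma_t$ we may assume $t=1$. Let $q=p^k$ and
\[
F_k=\prod_{i=0}^{k-1}E(zf^{p^i})\in B\otimes\F_p(x).
\]
The term of $S_k(f)$ indexed by $x$ reduces to $F_k(x)$, and the term at $\infty$
is $1$. We apply the residue theorem to $F_k\,dx/(x-x^q)$. This form is regular at
$\infty$ and has residue $F_k(x)$ at each $x\in\F_q$ other than the $\lambda_i$. At
$\lambda_i$ the pole of $F_k$ has order at most $(p-2)p^{k-1}\leq q-2$, because
$z^{p-1}=0$, while $dx/(x-x^q)-\omega_i$ vanishes to order $q-2$. Therefore
\begin{equation}\label{E:Sk}
S_k(f)\equiv1-\sum_{i=1}^n\Res_{\lambda_i}(F_k\,\omega_i)\bmod p .
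\end{equation}

Let $\mathcal{C}$ be the Cartier operator on $\F_p(x)\,dx$, extended $B$-linearly.
It preserves residues at rational points and satisfies
$\mathcal{C}(u^p\omega)=u\,\mathcal{C}(\omega)$ for $u\in\F_p(x)$. It creates no new
poles, and it turns a pole of order at most $p$ into a pole of order at most $1$.
For $\omega\in B\otimes\Omega$ the poles of $E(zf)\omega$ have order at most $p-1$,
so $\mathcal{C}(E(zf)\omega)=\widehat Y\omega$. It follows that
\[
\Res_{\lambda_i}(F_k\,\omega)=\Res_{\lambda_i}(F_{k-1}\widehat Y\omega)
=\cdots=\Res_{\lambda_i}(\widehat Y^k\omega).
\]
Thus (\ref{E:Sk}) reads $S_k(f)\equiv1-\Tr\widehat Y^k=-\Tr Y(z)^k$.

Write $L(f;T)=\sum b_jT^j$. As $m<p$, Newton's identities give the asserted
congruence for $b_0,\ldots,b_m$. Let a bar denote $\sigma_{-1}$. Weil's theorem
gives $b_N\bar b_N=p^N$ and $b_{N-j}=p^{-j}b_N\bar b_j$. Since
$v(\bar b_N)=v(b_N)$, we get $v(b_N)=v(p^m)$. Hence $p$ divides $b_j$ for all $j>m$.
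\end{proof}

\subsection{The unit root operator to second order}\label{S:3.2}

We identify $\Omega$ with the polynomials $u$ of degree at most $m$ by
$u\mapsto u\,dx/Q$. Then $\omega_i$ corresponds to $Q_i$, and $V$ to the polynomials
of degree less than $m$. Define
\[
\partial u=u',\qquad Wu=\Pi\Big(\frac{uQ''}{Q^2}\,dx\Big).
\]
The form $uQ''dx/Q^2$ is regular at $\infty$, so $W$ maps $\Omega$ into $V$. Hence
$W\partial^j$ has the same trace on $V$ as on $\Omega$. Computing the latter in the
basis $(Q_i)$ gives
\begin{equation}\label{E:trW}
\Tr(W\partial^j\mid V)=w_j .
\end{equation}
These definitions and formula (\ref{E:trW}) are valid over any field.

\begin{lemma}\label{L:second}
On $V$ we have
\begin{align*}
Y(z)&\equiv1+z\partial+\tfrac14z^2(\partial^2+W)\bmod z^3,\\
\det\big(X-\partial-\tfrac14z(\partial^2+W)\big)&\equiv X^m-\tfrac14z\,C(X)\bmod z^2 .
\end{align*}
\end{lemma}

\begin{proof}
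The special shape of $f$ enters through the identities
\[
\frac fQ=-\Big(\frac1Q\Big)',\qquad
\frac{f^2}{Q}=\frac12\Big(\frac1Q\Big)''+\frac{Q''}{2Q^2}.
\]
Multiply them by $u\,dx$ and integrate by parts. As $\Pi$ kills exact forms, we get
$\Pi(fu\,dx/Q)=u'$ and $\Pi(f^2u\,dx/Q)=\frac12(u''+Wu)$. This proves the first
congruence.

Since $\partial^m=0$ on $V$, the operator $X-\partial$ has determinant $X^m$ and
adjugate $\sum_{j<m}X^{m-1-j}\partial^j$. So the coefficient of $z$ in the
determinant is
\[
-\frac14\sum_{j=0}^{m-1}X^{m-1-j}\,\Tr\big((\partial^2+W)\partial^j\big).
\]
Positive powers of $\partial$ have trace zero, and (\ref{E:trW}) finishes the proof.
\end{proof}

\subsection{$p$-adic expansion of the reciprocal roots}\label{S:3.3}

Assume that $c\neq0$, and lift $C(X)$ to $\Z_p[X]$ without changing the notation.
The power series $\varphi(X)=X\,(C(X)/c)^{-1/m}$ lies in $\Z_p[[X]]$, and so does its
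compositional inverse $\sum_{j\geq1}a_jX^j$. By Lagrange inversion,
\begin{equation}\label{E:aj}
a_j=\frac1j\,[X^{j-1}]\Big(\frac{C(X)}c\Big)^{j/m}.
\end{equation}
Thus $a_1=1$, and if $\lambda\in\U_n(\F_p)$ then $a_j$ is a unit for every $j\in J$.

For $t\in\F_p^\times$ choose $\varpi_t$ with $\varpi_t^m=tcz/4$, and put
$\varpi=\varpi_1$. All these elements have valuation $1/m$. For $\xi\in\mu_N$ define
$\epsilon(\xi)\in\{0,1\}$ by $\xi^m=(-1)^{\epsilon(\xi)}$.

\begin{proposition}\label{P:roots}
If $c\neq0$, the reciprocal roots of $L(tf;T)$ can be labelled $\alpha_{t,\xi}$,
with $\xi\in\mu_N$, in such a way that
\begin{equation}\label{E:roots}
\alpha_{t,\xi}=p^{\epsilon(\xi)}
\Big(1+tz\sum_{j=1}^ma_j(\xi\varpi_t)^j+O(z^2\varpi)\Big).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{L:trace}, $L(tf;T)\equiv(1-T)^m\bmod z$, so exactly $m$ of its
reciprocal roots are units. The same holds for $-t$. Hence the other $m$ reciprocal
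roots are the numbers $p/\beta$, with $\beta$ a unit in $R_{-t}$. They are divisible
by $p$, and we obtain
\[
\prod_{\alpha\text{ unit}}(X-\alpha)\equiv\det(X-Y(tz))\bmod p .
\]
Write each unit root as $1+tz\nu$. Lift $Y$ to $\Z_p[\zeta_p]$, replace $X$ by
$1+tzX$, and divide by $(tz)^m$. Since $v(p/z^m)=p-1-m\geq2$, Lemma \ref{L:second}
gives
\[
\prod_\nu(X-\nu)\equiv X^m-\tfrac14tz\,C(X)\bmod z^2 .
\]
This is an Eisenstein polynomial, so $v(\nu)=1/m$. Apply the same to $-t$, and note
that $p/(1-tz\nu)=p(1+tz\nu+O(z^2\varpi))$. We conclude that the reciprocal roots of
$L(tf;T)$ are
\begin{equation}\label{E:nu}
p^\epsilon\big(1+tz\nu+O(z^2\varpi)\big),\qquad\epsilon\in\{0,1\},
\end{equation}
where $\nu$ runs over the roots of a monic polynomial $P_\epsilon$ congruent to
$X^m-(-1)^\epsilon\frac14tz\,C(X)$ modulo $z^2$.

For such a root we have
\[
\varphi(\nu)^m=\frac{c\,\nu^m}{C(\nu)}=(-1)^\epsilon\varpi_t^m(1+O(z)).
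\]
As $p\nmid m$, it follows that $\varphi(\nu)=\xi\varpi_t+O(z\varpi)$ for a unique
$\xi$ with $\xi^m=(-1)^\epsilon$. Each such $\xi$ occurs exactly once, because
$\varpi_t^{-m}P_\epsilon(\varpi_tX)$ reduces to $X^m-(-1)^\epsilon$. Inverting
$\varphi$ gives
\[
\nu=\sum_{j=1}^ma_j(\xi\varpi_t)^j+O(z\varpi),
\]
and substitution in (\ref{E:nu}) proves (\ref{E:roots}).
\end{proof}

\section{Nonvanishing of the Hasse function}\label{S:4}

We show that $H\neq0$ by letting two poles collide.

\begin{proposition}\label{P:Hasse}
Let $k$ be an algebraically closed field of characteristic $0$ or $p\geq n+2$. Then
$H$ is not identically zero on $\A_n$ over $k$.
\end{proposition}

\begin{proof}
Let $Q_0\in k[x]$ be monic of degree $m-1$ with distinct nonzero roots. Take
$Q=(x^2-\delta^2)Q_0$ over $k((\delta))$. In this proof $O(\cdot)$ refers to the
$\delta$-adic valuation.

Let $u\in k[x]$ have degree less than $m$, and let $r_\pm$ be the residues of
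$uQ''dx/Q^2$ at $\pm\delta$. The substitution $x=\delta y$ turns this form into
\[
\delta^{-3}\Big(\frac{2u(0)}{Q_0(0)}+O(\delta)\Big)\frac{dy}{(y^2-1)^2},
\]
where the error term lies in $\delta\,k[y][[\delta]]$. The residue of
$dy/(y^2-1)^2$ at $\pm1$ is $\mp1/4$, so
\[
r_\pm=\mp\frac{u(0)}{2Q_0(0)}\,\delta^{-3}+O(\delta^{-2}).
\]
The residues at the roots of $Q_0$ are $O(1)$, and hence $r_++r_-=O(1)$ by the
residue theorem. Therefore
\[
Wu=\big(r_+(x+\delta)+r_-(x-\delta)\big)Q_0+O(1)
=-\frac{u(0)}{Q_0(0)}\,\delta^{-2}Q_0+O(\delta^{-1}).
\]
The operator $u\mapsto u^{(j)}(0)\,Q_0$ has trace $Q_0^{(j)}(0)$. So (\ref{E:trW})
gives
\[
\delta^2w_j=-\frac{Q_0^{(j)}(0)}{Q_0(0)}+O(\delta).
\]
Since $Q_0^{(m-1)}(0)=(m-1)!$, we see that $c=w_{m-1}\neq0$ and that
\[
\frac{C(X)}c\equiv\frac1{(m-1)!}\sum_{j=0}^{m-1}Q_0^{(j)}(0)\,X^{m-1-j}\bmod\delta .
\]
As $Q_0$ varies, the right side ranges over a dense subset of the space of
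polynomials $1+c_1X+\cdots+c_{m-1}X^{m-1}$. For $2\leq j\leq m$, the coefficient of
$X^{j-1}$ in the $(j/m)$-th power of this polynomial is $\frac jm\,c_{j-1}$ plus a
polynomial in $c_1,\ldots,c_{j-2}$, and so it is not identically zero. For a general
$Q_0$, then, all the $H_j$ are nonzero.
\end{proof}

\section{Galois groups for the functions $Q'/Q$}\label{S:5}

We now prove the results of Section \ref{S:1}. Deducing a Galois group from
ramification at one prime is a classical strategy; see \cite{Coleman}. Here local
information alone cannot give even transitivity, since the local Galois group never
moves a unit root to a nonunit root. We use the fact that the roots are Weil numbers
twice, first for transitivity and then for primitivity. In the next three statements
$p\geq n+2$ and $\lambda\in\U_n(\F_p)$.

\begin{lemma}\label{L:rho}
Let $\eta$ generate $\mu_N$. There is an element $\rho\in G$ such that
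$\rho(\alpha_{t,\xi})=\alpha_{t,\eta\xi}$ for all $t$ and $\xi$. There is also an
element of $G$ that maps each $\alpha_{1,\xi}$ to $\alpha_{1,\xi^p}$.
\end{lemma}

\begin{proof}
We have $v(\varpi)/v(p)=1/(m(p-1))$. So the tame character, which sends $\tau$ to
the residue of $\tau(\varpi)/\varpi$, maps the inertia group of $\Q_p$ onto
$\mu_{m(p-1)}$. This group contains $\mu_N$ because $p$ is odd. Choose $\tau$ in the
inertia group with image $\eta$. Then $\tau$ fixes $\mu_N$, each
$\tau(\varpi_t)/\varpi_t$ has residue $\eta$, and $\tau(z)/z$ has residue
$\eta^m=-1$. The last fact means that $\tau(\zeta_p)=\zeta_p^{-1}$.

Let $\kappa\in\Gal(K/\Q)$ be a complex conjugation. It inverts $\zeta_p$ and sends
each reciprocal root $\alpha$ to $p/\alpha$. So $\rho=\tau\kappa$ lies in $G$, and in
particular it preserves each $R_t$. Writing dots for terms of valuation greater than
$v(z\varpi)$, we get from (\ref{E:roots})
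\[
\rho(\alpha_{t,\xi})=\frac p{\tau(\alpha_{t,\xi})}
=\frac{p^{1-\epsilon(\xi)}}{1-tz\eta\xi\varpi_t+\cdots}
=p^{\epsilon(\eta\xi)}(1+tz\eta\xi\varpi_t+\cdots).
\]
The only element of $R_t$ with such an expansion is $\alpha_{t,\eta\xi}$.

The field $\Q_p(\zeta_p,\varpi)$ is totally ramified over $\Q_p$. So some
automorphism of $\overline\Q_p$ fixes it and acts on $\mu_N$ by $\xi\mapsto\xi^p$.
By (\ref{E:roots}), its restriction to $K$ is the second element we want.
\end{proof}

\begin{lemma}\label{L:distinct}
If $(t,\xi)\neq(t',\xi')$, then $\alpha_{t,\xi}/\alpha_{t',\xi'}$ is not a root of
unity.
\end{lemma}

\begin{proof}
Suppose that it is. Then $\epsilon(\xi)=\epsilon(\xi')$, the quotient is
$1+O(z\varpi)$, and by Lemma \ref{L:Kronecker} it equals $1$. Put $y=\xi\varpi_t$
and $y'=\xi'\varpi_{t'}$. Since $m\geq2$, formula (\ref{E:roots}) gives
\[
ty+a_2ty^2=t'y'+a_2t'y'^2+O(\varpi^3).
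\]
The quotients $t'/t$ and $y'/y$ are roots of unity of order prime to $p$, and such
roots of unity are determined by their residues. Comparing leading terms gives
$ty=t'y'$. As $a_2$ is a unit, the next terms give $ty^2=t'y'^2$. Hence $y=y'$ and
$t=t'$, so $\xi=\xi'$.
\end{proof}

\begin{proposition}\label{P:primitive}
The group $\Gamma(f,p)$ is primitive.
\end{proposition}

\begin{proof}
Write $\alpha_\xi=\alpha_{1,\xi}$ and identify $R_1$ with $\mu_N$. The group
contains all translations by Lemma \ref{L:rho}. So a nontrivial system of blocks
would consist of the cosets of a subgroup $\mu_j$, with $j\mid N$ and $1<j<N$.

Suppose first that $j\mid m$. Then $\epsilon$ is constant on each block. Take
$\xi\neq1$ in $\mu_j$. For every $g\in G$ the roots $g\alpha_\xi$ and $g\alpha_1$ lie
in one block, so they have the same valuation. By Lemma \ref{L:Kronecker},
$\alpha_\xi/\alpha_1$ is a root of unity. This contradicts Lemma \ref{L:distinct}.

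Suppose now that $j\nmid m$. Then $N/j$ is odd, so $j\in J$. The character
$\xi\mapsto\xi^m$ is nontrivial on $\mu_j$, so $\epsilon$ takes the value $1$ on
exactly half of each block. Put
\[
\beta=p^{-j/2}\prod_{\xi\in\mu_j}\alpha_\xi .
\]
For $g\in G$, the conjugate $g\beta$ is the analogous product over another block,
and hence $v(g\beta)=0$. Now multiply out the expansions (\ref{E:roots}). The sum of
$\xi^i$ over $\mu_j$ vanishes unless $j\mid i$, and $j\leq m$, so
\[
\beta=1+z\sum_{i=1}^ma_i\varpi^i\sum_{\xi\in\mu_j}\xi^i+O(z^2\varpi)
=1+j\,a_j\,z\varpi^j+O(z\varpi^{j+1}).
\]
Since $ja_j$ is a unit, $v(\beta-1)=1+j/m$. This is finite and greater than $1$,
which contradicts Lemma \ref{L:Kronecker}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
By Lemma \ref{L:rho} and Proposition \ref{P:primitive}, the group $\Gamma(f,p)$
satisfies the hypotheses of Lemma \ref{L:cycle}.
\end{proof}

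\begin{proof}[Proof of Theorem \ref{T:2}]
(i) Let $\Delta=\prod_{i<i'}(\lambda_i-\lambda_{i'})$. For a polynomial $u$, the
residue of $u\,dx/Q^2$ at $\lambda_i$ is $(u/Q_i^2)'(\lambda_i)$, whose denominator
divides $Q_i(\lambda_i)^3$. So $\Delta^3w_j$ is a polynomial in $\lambda$. Its degree
is less than $3n^2/2$, because $w_j$ is homogeneous of degree $-2-j$. The function
$H$ is a form in the $w_j$ of degree
\[
D=1+\sum_{j\in J}(j-1)\leq\sum_{j\in J}j\leq2\sum_{b\mid m,\ b<m}b\leq2m\log m .
\]
Thus $\Delta^{3D}H$ is a polynomial of degree at most $3n^3\log n$. It is nonzero
modulo $p$ by Proposition \ref{P:Hasse}, so it has at most $3n^3(\log n)\,p^{n-1}$
zeros in $\F_p^n$. The second assertion follows from Theorem \ref{T:1} and the bound
$\#\A_n(\F_p)\geq p^n-n^2p^{n-1}$.

(ii) Density is Proposition \ref{P:Hasse} in characteristic $0$. Let
$\lambda\in\U_n(\Q)$. For all but finitely many $p\geq n+2$, the $\lambda_i$ are
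$p$-integral and both $\Delta(\lambda)$ and $H(\lambda)$ are $p$-adic units. Theorem
\ref{T:1} applies to each of these primes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:1}]
(i) The group $\Gal(K/\Q)$ permutes the sets $R_t$ transitively, and $\rho$ acts
transitively on each of them. So all the $\alpha_{t,\xi}$ are conjugate over $\Q$. By
Lemma \ref{L:distinct} their $k$-th powers are distinct for every $k\geq1$. Hence the
characteristic polynomial of Frobenius of the Jacobian over $\F_{p^k}$ is irreducible
over $\Q$, and the Jacobian is simple over every finite extension of $\F_p$.

(ii) The group $G$ embeds in $\prod_{t=1}^h\mathrm{Sym}(R_t)=\Sym_N^{\,h}$. It maps
onto each factor, because the polynomials $L(tf;T)$ are conjugate over $\Q$. We claim
that for $1\leq t<t'\leq h$ its image in $\mathrm{Sym}(R_t)\times\mathrm{Sym}(R_{t'})$
contains $\Alt_N\times\Alt_N$.

Suppose not. Since $N\geq6$, Goursat's lemma shows that the image is the graph of an
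isomorphism. By Lemma \ref{L:rho}, this isomorphism takes an $N$-cycle to an
$N$-cycle. The outer automorphisms of $\Sym_6$ do not have this property, so in every
case it is induced by a $G$-equivariant bijection $R_t\to R_{t'}$. This bijection
commutes with $\rho$, so it has the form $\alpha_{t,\xi}\mapsto\alpha_{t',\xi_0\xi}$
for some $\xi_0$. If $\epsilon(\xi_0)=0$, it preserves valuations, and Lemma
\ref{L:Kronecker} shows that $\alpha_{t,1}/\alpha_{t',\xi_0}$ is a root of unity. If
$\epsilon(\xi_0)=1$, it exchanges the valuations $0$ and $v(p)$, and then
$\alpha_{t,1}/(p/\alpha_{t',\xi_0})$ is a root of unity. Since
$p/\alpha_{t',\xi_0}\in R_{-t'}$ and $t\neq\pm t'$, both conclusions contradict Lemma
\ref{L:distinct}. This proves the claim.

It follows that the commutator subgroup of $G$ lies in $\Alt_N^{\,h}$ and maps onto
each pair of factors. A subgroup of a finite product of finite perfect groups that
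maps onto each pair of factors is the whole product \cite[Lemma 5.2.2]{Ribet}. Hence
$G\supseteq\Alt_N^{\,h}$.

(iii) The product $\prod_{\alpha\in R_t}(\alpha/\sqrt p)=p^{-m}\prod_{\alpha\in R_t}\alpha$
is fixed by $G$ and has valuation $0$, so it is a root of unity by Lemma
\ref{L:Kronecker}. Conversely, suppose that $\beta=\prod(\alpha^2/p)^{e_\alpha}$ is a
root of unity and that $e_\alpha$ is not constant on some $R_t$. Let $M$ be the group
of vectors $(b_\alpha)\in\Z^{R_t}$ with sum zero for which $\prod\alpha^{b_\alpha}$
is a root of unity. By (ii), $M$ is stable under $\Alt_N$. It is nonzero, as one sees
from $g\beta/\beta$ for a suitable $g$ in the $t$-th factor of $\Alt_N^{\,h}$. The
vectors with sum zero in $\Q^{R_t}$ form an irreducible representation of $\Alt_N$,
so $M$ spans them. Then $\alpha/\alpha'$ is a root of unity for all
$\alpha,\alpha'\in R_t$, contrary to Lemma \ref{L:distinct}.
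\end{proof}

\section{Further questions}\label{S:6}

\subsection{Projective degrees}

When $N$ is projective and $p$ lies in one of the residue classes named in Theorem
\ref{T:1}, we have not excluded the groups between $\PGL_d(r)$ and $\PGaL_d(r)$. We
do not know that they ever occur. Both permutations constructed in Lemma \ref{L:rho}
then lie in the normalizer of a Singer subgroup, so some further element of the Galois
group would be needed.

\subsection{Polynomials and Laurent polynomials}

Our results do not cover the polynomials and Laurent polynomials studied in
\cite{BFZ}. For a polynomial of degree $d$ and $p\equiv1\bmod d$, the slopes
$1/d,\ldots,(d-1)/d$ of the $L$-function on the affine line are distinct. All its
reciprocal roots then lie in $\Q_p(\zeta_p)$, and there is no ramification to
exploit. The statement of Theorem \ref{T:2}(ii) nevertheless makes sense for these
families.

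\begin{question}
Let $d\geq5$. Is there a Zariski dense open set of polynomials $P$ of degree $d$,
defined over $\Q$, such that for each of its rational points the $L$-function of
$P\bmod p$ on the affine line has Galois group $\Sym_{d-1}$ over $\Q(\zeta_p)$ for
all but finitely many $p$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BF} R. Blache and \'E. F\'erard, \emph{Newton stratification for
polynomials: the open stratum}, J. Number Theory \textbf{123} (2007).

\bibitem{BFZ} R. Blache, \'E. F\'erard and H. J. Zhu, \emph{Hodge-Stickelberger
polygons for $L$-functions of exponential sums of $P(x^s)$}, arXiv:0706.2340.

\bibitem{BK} E. Bombieri and N. M. Katz, \emph{A note on lower bounds for Frobenius
traces}, Enseign. Math. \textbf{56} (2010).

\bibitem{Chavdarov} N. Chavdarov, \emph{The generic irreducibility of the numerator of
the zeta function in a family of curves with large monodromy}, Duke Math. J.
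\textbf{87} (1997).

\bibitem{Coleman} R. F. Coleman, \emph{On the Galois groups of the exponential Taylor
polynomials}, Enseign. Math. \textbf{33} (1987).

\bibitem{Deligne} P. Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture
Notes in Math. 569, Springer, 1977.

\bibitem{Jones} G. A. Jones, \emph{Cyclic regular subgroups of primitive permutation
groups}, J. Group Theory \textbf{5} (2002).

\bibitem{Katz} N. M. Katz, \emph{Une formule de congruence pour la fonction $\zeta$},
SGA 7 II, Expos\'e XXII, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{Kowalski1} E. Kowalski, \emph{The large sieve, monodromy and zeta functions of
curves}, J. Reine Angew. Math. \textbf{601} (2006).

\bibitem{Kowalski2} E. Kowalski, \emph{The large sieve, monodromy, and zeta functions of
algebraic curves, II: independence of the zeros}, Int. Math. Res. Not. (2008).

\bibitem{PG} C. Perret-Gentil, \emph{Roots of $L$-functions of characters over function
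fields, generic linear independence and biases}, Algebra Number Theory \textbf{14}
(2020).

\bibitem{Ren} R. Ren, \emph{Asymptotic low slopes of toric exponential sums},
arXiv:2610.25789.

\bibitem{Ribet} K. A. Ribet, \emph{Galois action on division points of Abelian
varieties with real multiplications}, Amer. J. Math. \textbf{98} (1976).

\bibitem{Weil} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A.
\textbf{34} (1948).

\bibitem{Zhu} H. J. Zhu, \emph{Asymptotic variation of $L$ functions of one-variable
exponential sums}, J. Reine Angew. Math. \textbf{572} (2004).

\end{thebibliography}

\end{document}
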